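\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Tail behaviour of the rough Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact asymptotics of both tails of the log-price density in the rough Heston model, for every maturity, every Hurst index in $(0,1/2)$ and every correlation in $(-1,1)$. This proves a conjecture of Gerhold, Gerstenecker and Pinter and identifies its constants. The proof compares the solution of the Volterra Riccati equation with an explicit singular power. We first establish the blow-up rate that Roberts and Olmstead derived formally for weakly singular Volterra equations with a power nonlinearity. For the Riccati equation, we then show that the explosion time is analytic in the moment, and obtain a locally uniform error bound. Comparison principles control the transform off the real axis. As an application, we expand both wings of the implied variance up to an error that tends to zero.
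\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

\subsection{Overview}

The rough Heston model of El Euch and Rosenbaum \cite{ER19} is a standard model of rough volatility. It produces steep short-maturity skews, and its characteristic function can be computed from a deterministic equation. The asset price $S$ and its variance $V$ satisfy
\begin{equation}\label{eq: model}
\begin{aligned}
 \mathrm{d}S_t &= S_t\sqrt{V_t}\dd W_t, \qquad S_0=1,\\
 V_t &= v_0+\int_0^t K(t-s)\lambda(\theta-V_s)\dd s+\sigma\int_0^t K(t-s)\sqrt{V_s}\dd B_s,
\end{aligned}
\end{equation}
where $K(t)=t^{\alpha-1}/\Gamma(\alpha)$, and $W,B$ are Brownian motions with correlation $\rho$. Our standing assumption on the model is
\begin{enumerate}
 \item[(P)] $\alpha=H+\frac12\in(\frac12,1)$, $\ v_0,\sigma>0$, $\ \lambda,\theta\ge0$, and $\rho\in(-1,1)$.
\end{enumerate}
Under (P), equation \eqref{eq: model} has a weak solution with $V\geq0$, unique in law, and $S$ is a martingale \cite[Theorem 7.1]{ALP19}. We fix a maturity $T>0$.

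This work concerns the tails of $S_T$, which govern option prices at extreme strikes. For the classical Heston model, $\alpha=1$, exact asymptotics of the density were found in \cite{GS10} for $\rho=0$, and in \cite{FGGS11} for the correlated model. In the rough case, Gerhold, Gerstenecker and Pinter \cite{GGP19} characterised the moments that explode in finite time, and showed that the critical moments $u_-<0$ and $u_+>1$ of $S_T$ are finite. Further bounds on explosion times and critical moments are given in \cite{KM20}. Through Lee's moment formula \cite{Lee04}, these results describe the wings of the implied volatility to first order, in the sense of an upper limit.

At the end of \cite{GGP19}, it is conjectured that the density of $S_T$ behaves like
\begin{equation}\label{eq: conjecture}
 c_1\,s^{-u_+-1}\exp\big(c_2(\log s)^{1-\frac1{2\alpha}}\big)(\log s)^{c_3},\qquad s\to\infty.
\end{equation}
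The obstacle identified there is the blow-up behaviour of the Volterra Riccati equation. Its rate is predicted by the formal analysis of Roberts and Olmstead \cite{RO96}, which has to be made rigorous and uniform in the moment. To the best of our knowledge, this problem has remained open. We prove \eqref{eq: conjecture}, together with its counterpart for the left tail.

A related idea appears in the work of Friesen, Gerhold and Wiedermann \cite{FGW26} on the atom of $V_t$ at zero; see also \cite{BJ26}. They compare Riccati solutions with a multiple of $t^{-\alpha}$, the power for which the fractional derivative balances the quadratic term. This singular profile does not depend on the argument of the Laplace transform, and the affine formula turns it into information on the law at the boundary. At infinity, the analogous profile is the reflected power $(T_*-t)^{-\alpha}$, where $T_*$ is the explosion time. The additional difficulty is that the singularity now moves with the argument of the transform, and that the profile is unstable. We therefore combine comparison arguments with a Liouville theorem and the implicit function theorem.

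\subsection{The Volterra Riccati equation}

For $z,w\in\C$, let
\[
 R(z,w)=\frac{z(z-1)}2+(\rho\sigma z-\lambda)w+\frac{\sigma^2}2w^2,
\]
and let $\psi(z,\cdot)$ be the continuous solution of
\begin{equation}\label{eq: Riccati}
 \psi(z,t)=\int_0^tK(t-s)R(z,\psi(z,s))\dd s
\end{equation}
on its maximal interval $[0,T_*(z))$. Write $L(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so that $K*L=1$. By \cite{ER19} and \cite[Section 7]{ALP19}, for purely imaginary $z$ we have $T_*(z)=\infty$ and
\begin{equation}\label{eq: affine}
 \E[S_T^z]=\e^{m(z)},\qquad m(z)=\int_0^T\psi(z,T-r)g(r)\dd r,\qquad g(r)=\lambda\theta+v_0L(r).
\end{equation}

Our first result gives the blow-up rate. It holds for general power nonlinearities and regularly varying kernels, and does not use (P).

\begin{Theorem}[Blow-up rate]\label{thm: rate}
Let $\alpha\in(0,1)$, $p>1$, $\nu=\alpha/(p-1)$, and $T_*\in(0,\infty)$. Let $J(t)=t^{\alpha-1}\ell(t)/\Gamma(\alpha)$ be positive and nonincreasing on $(0,T_*]$, where $\ell$ is slowly varying at zero. Suppose that $\varphi:[0,T_*)\to\R_+$ is continuous, nondecreasing and unbounded, and that
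\begin{equation}\label{eq: asymptotic equation}
 \varphi(t)\sim\int_0^tJ(t-s)\varphi(s)^p\dd s,\qquad t\nearrow T_*.
\end{equation}
Then
\[
 \varphi(T_*-\tau)\sim\left(\frac{\Gamma(\alpha+\nu)}{\Gamma(\nu)}\,\frac{1}{\tau^\alpha\ell(\tau)}\right)^{\frac1{p-1}},\qquad\tau\searrow0.
\]
\end{Theorem}

Condition \eqref{eq: asymptotic equation} holds if $\varphi=h+J*F(\varphi)$, where $h$ is bounded and $F$ is continuous with $F(w)\sim w^p$ as $w\to\infty$. Indeed, in this case $|F(w)-w^p|\le\varepsilon w^p+C_\varepsilon$ on $\R_+$ for every $\varepsilon>0$. For constant $\ell$ we obtain the rate predicted in \cite{RO96}.

Estimates for exploding solutions of related equations can be found in \cite{My99}. The case $\alpha=\frac12$ is connected with the heat equation with a nonlinear boundary flux, whose blow-up rate was studied in \cite{FQ91}. Our proof uses the similarity variables and the energy method of Giga and Kohn \cite{GK85}. Lyapunov functionals for Volterra equations with monotone kernels are classical \cite{Lo72,GLS90}, and a Giga--Kohn monotonicity formula for the fully fractional heat equation was recently obtained in \cite{SWWY26}.

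For the tails of $S_T$, we also need an error term and control of the dependence on the moment. Define
\[
 \U=\{u\in\R: T_*(u)<\infty\},\qquad a=\frac{\Gamma(2\alpha)}{\Gamma(\alpha)},\qquad A=\frac{2a}{\sigma^2}.
\]

\begin{Theorem}[Explosion time and profile]\label{thm: profile}
The following assertions hold.
\begin{enumerate}
 \item[(a)] The set $\U$ is open, $T_*$ is real-analytic on $\U$, and $uT_*'(u)<0$ on $\U$. The equation $T_*(u)=T$ has exactly two real solutions $u_-<0$ and $u_+>1$, and $T_*>T$ on $(u_-,u_+)$.
 \item[(b)] For each $\gamma\in(0,\alpha)$ and each compact set $\U_0\subset\U$, there is $C>0$ such that
 \[
  \big|\psi(u,t)-A(T_*(u)-t)^{-\alpha}\big|\le C(T_*(u)-t)^{\gamma-\alpha},\qquad u\in\U_0,\quad 0\le t<T_*(u).
 \]
\end{enumerate}
\end{Theorem}

\subsection{Moment explosion and tails}

As in \cite{FGGS11}, we call $\kappa_\pm=|T_*'(u_\pm)|>0$ the critical slopes. Set
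\begin{align*}
 M_\pm&=\frac{2v_0a^2}{\sigma^2}\,\kappa_\pm^{1-2\alpha},\\
 D_\pm&=\int_0^T\left(\psi(u_\pm,T-r)g(r)-\frac{Av_0\,r^{-2\alpha}}{\Gamma(1-\alpha)}\right)\mathrm{d}r-\frac{Av_0\,T^{1-2\alpha}}{(2\alpha-1)\Gamma(1-\alpha)}.
\end{align*}
The integral converges absolutely, by Theorem \ref{thm: profile}(b) with $\gamma\in(2\alpha-1,\alpha)$.

\begin{Theorem}[Moment explosion]\label{thm: moments}
As $\delta\searrow0$,
\[
 \log\E\big[S_T^{u_\pm\mp\delta}\big]=\frac{M_\pm}{2\alpha-1}\,\delta^{1-2\alpha}+D_\pm+o(1).
\]
\end{Theorem}

In particular, $u_\pm$ are the critical moments of $S_T$. We can now state our main result.

\begin{Theorem}[Tails of the density]\label{thm: density}
The random variable $\log S_T$ has a smooth density $f_T$, and
\[
 f_T(\pm x)\sim B_\pm\,x^{-\frac12-\frac1{4\alpha}}\exp\Big(-|u_\pm|\,x+G_\pm\,x^{1-\frac1{2\alpha}}\Big),\qquad x\to\infty,
\]
where
\[
 G_\pm=\frac{2\alpha}{2\alpha-1}M_\pm^{\frac1{2\alpha}}\qquad\text{and}\qquad B_\pm=\frac{\e^{D_\pm}M_\pm^{\frac1{4\alpha}}}{\sqrt{4\pi\alpha}}.
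\]
\end{Theorem}

The density of $S_T$ is $f_T(\log s)/s$. Hence \eqref{eq: conjecture} holds with $c_1=B_+$, $c_2=G_+$ and $c_3=-\frac12-\frac1{4\alpha}$.

In the classical model, $c_3=-\frac34+\lambda\theta/\sigma^2$ depends on the Feller ratio \cite{FGGS11}. In the rough model it depends only on $\alpha$, because the profile $(T_*-t)^{-\alpha}$ is integrable, so that the term $\lambda\theta$ in \eqref{eq: affine} contributes only a constant. The integrability of $t^{-\alpha}$ is also what removes the Feller condition at zero in \cite{FGW26}.

\subsection{Wings of the implied volatility}

Let $\sigma_{\mathrm{imp}}(x)$ be the Black--Scholes implied volatility for maturity $T$ and strike $\e^x$. Put $q_+=u_+-1$, $q_-=-u_-$, and
\[
 \beta(q)=2\big(\sqrt{q+1}-\sqrt q\big)^2,\qquad E_\pm=\frac12\log\frac{8\pi B_\pm^2}{\beta(q_\pm)\,q_\pm(q_\pm+1)}.
\]

\begin{Corollary}[Implied variance]\label{cor: smile}
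As $x\to\infty$,
\[
 T\sigma_{\mathrm{imp}}(\pm x)^2=\beta(q_\pm)\,x+\frac{\beta(q_\pm)}{\sqrt{q_\pm(q_\pm+1)}}\left(G_\pm\,x^{1-\frac1{2\alpha}}-\frac{\log x}{4\alpha}+E_\pm\right)+o(1).
\]
\end{Corollary}

Thus the upper limit in Lee's formula is a limit. The first correction has the exponent $1-\frac1{2\alpha}=\frac{2H}{2H+1}$, so either wing of a single smile determines the Hurst index.

\subsection{Structure of the work}

Section 2 contains the proof of Theorem \ref{thm: rate}. In Section 3 we prove Theorem \ref{thm: profile} and bound the Riccati solution for complex arguments. The results on moments, density and implied volatility follow in Section 4. The appendices contain the comparison principle and the analysis of a linear convolution operator. The letters $c,C$ denote positive constants that may change from line to line, and $\widehat h$ is the Laplace transform of $h$.

\section{Blow-up rate for nonlinear Volterra equations}

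In this section, $\alpha,p,\nu,J$ and $\varphi$ are as in Theorem \ref{thm: rate}. We first find the order of growth of $\varphi$. Let $N(\tau)=(\tau^\alpha\ell(\tau))^{-1/(p-1)}$. This function is regularly varying at zero with index $-\nu$.

\begin{Lemma}[Two-sided bounds]\label{lem: two-sided}
For all sufficiently small $\tau>0$,
\[
 cN(\tau)\le\varphi(T_*-\tau)\le CN(\tau).
\]
\end{Lemma}

\begin{proof}
Put $I=J*\varphi^p$ and $J_1(h)=\int_0^hJ(s)\dd s$. The function $J_1$ is concave, and $J_1(h)\sim h^\alpha\ell(h)/\Gamma(\alpha+1)$ by Karamata's theorem. Let $t=T_*-\tau$ be so close to $T_*$ that $\varphi>0$ and $\varphi/2\le I\le2\varphi$ on $[t,T_*)$. By the monotonicity of $J$ and $\varphi$,
\begin{equation}\label{eq: increments}
 J_1(t''-t')\varphi(t')^p\le I(t'')\le I(t')+J_1(t''-t')\varphi(t'')^p,\qquad t\le t'<t''<T_*.
\end{equation}
Take $t'=t$, and choose $t''$ with $\varphi(t'')=8\varphi(t)$. The second inequality gives $4\varphi(t)\le2\varphi(t)+8^pJ_1(\tau)\varphi(t)^p$, which is the lower bound.

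For the upper bound, choose $t=t_0<t_1<\dots$ with $\varphi(t_n)=2^n\varphi(t)$. Set $h_n=t_{n+1}-t_n$ and $q=2^{1-p}$. The first inequality in \eqref{eq: increments} gives $J_1(h_n)\le4q^n\varphi(t)^{1-p}$. Since $\sum_nh_n=\tau$, there is an $n$ with $h_n\ge(1-q)q^n\tau$. For this $n$, concavity gives $J_1(h_n)\ge(1-q)q^nJ_1(\tau)$. Hence $J_1(\tau)\varphi(t)^{p-1}\le4/(1-q)$.
\end{proof}

Next we classify the possible blow-up limits. In similarity variables, the fractional kernel becomes
\begin{equation}\label{eq: k}
 k(s)=\frac{\e^{-\nu s}(1-\e^{-s})^{\alpha-1}}{\Gamma(\alpha)}=\sum_{j=0}^\infty b_j\e^{-\nu_js},\qquad\nu_j=\nu+j.
\end{equation}
Since $\alpha<1$, the binomial series shows that all $b_j$ are positive. The Beta integral gives
\begin{equation}\label{eq: k hat}
 \widehat k(z)=\sum_{j=0}^\infty\frac{b_j}{\nu_j+z}=\frac{\Gamma(\nu+z)}{\Gamma(\alpha+\nu+z)},\qquad\Re z>-\nu.
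\end{equation}

\begin{Proposition}[Liouville theorem]\label{prop: Liouville}
Let $X:(0,\infty)\to(0,\infty)$ be nonincreasing, with $cr^{-\nu}\le X(r)\le Cr^{-\nu}$ and
\begin{equation}\label{eq: ancient}
 X(r)=\frac1{\Gamma(\alpha)}\int_r^\infty(v-r)^{\alpha-1}X(v)^p\dd v,\qquad r>0.
\end{equation}
Then $X(r)=a_pr^{-\nu}$, where $a_p=\widehat k(0)^{-1/(p-1)}$.
\end{Proposition}

\begin{proof}
Let $Y(s)=\e^{-\nu s}X(\e^{-s})$ for $s\in\R$, and $Z=Y^p$. Then $c\le Y\le C$, and $Y$ is locally of bounded variation. Substituting $r=\e^{-s}$ and $v=\e^{w-s}$ in \eqref{eq: ancient}, we get
\[
 Y(s)=\int_0^\infty k(w)Z(s-w)\dd w.
\]
As $k$ is integrable, $Y$ and $Z$ are uniformly continuous. Define $Y_j(s)=\int_0^\infty\e^{-\nu_jw}Z(s-w)\dd w$. Then
\[
 Y_j'=Z-\nu_jY_j,\qquad 0\le\nu_jY_j\le\|Z\|_\infty,\qquad Y=\sum_jb_jY_j.
\]
The series converges uniformly, since $\sum_jb_j/\nu_j<\infty$. So does the series in the bounded function
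\[
 \mathcal E(s)=\frac12\sum_jb_j\nu_jY_j(s)^2-\frac{Y(s)^{p+1}}{p+1}.
\]

We claim that
\begin{equation}\label{eq: energy}
 \sum_jb_j\int_{s_1}^{s_2}Y_j'(s)^2\dd s=\mathcal E(s_1)-\mathcal E(s_2),\qquad s_1<s_2.
\end{equation}
Let $Y^{(n)}=\sum_{j\le n}b_jY_j$. From $(Y_j')^2=ZY_j'-\nu_jY_jY_j'$ we obtain
\[
 \sum_{j\le n}b_j\int_{s_1}^{s_2}(Y_j')^2\dd s=\int_{s_1}^{s_2}Z\dd Y^{(n)}-\frac12\Big[\sum_{j\le n}b_j\nu_jY_j^2\Big]_{s_1}^{s_2}.
\]
The function $Z$ is continuous and of bounded variation on $[s_1,s_2]$, and $Y^{(n)}\to Y$ uniformly. Integration by parts therefore shows that the Stieltjes integral converges to $\int_{s_1}^{s_2}Y^p\dd Y=[Y^{p+1}/(p+1)]_{s_1}^{s_2}$. This proves \eqref{eq: energy}.

By \eqref{eq: energy}, each $Y_j'$ belongs to $L^2(\R)$. Being uniformly continuous, it tends to zero at $\pm\infty$. By dominated convergence, so does
\begin{equation}\label{eq: equilibrium}
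 \widehat k(0)Y^p-Y=\sum_j\frac{b_j}{\nu_j}Y_j'.
\end{equation}
Since $Y\ge c$, it follows that $Y(s)\to a_p$ and $Y_j(s)\to a_p^p/\nu_j$ as $s\to\pm\infty$. Thus $\mathcal E$ has the same limit at both ends. Now \eqref{eq: energy} gives $Y_j'\equiv0$ for all $j$, and \eqref{eq: equilibrium} gives $Y\equiv a_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rate}]
Let $\tau_n\searrow0$ and $X_n(r)=\varphi(T_*-\tau_nr)/N(\tau_n)$. By Lemma \ref{lem: two-sided} and Helly's theorem, a subsequence converges pointwise on $(0,\infty)$ to a nonincreasing function $X$ with $cr^{-\nu}\le X(r)\le Cr^{-\nu}$.

Fix $r>0$ and a small $\bar\tau>0$. The part of the integral in \eqref{eq: asymptotic equation} over $[0,T_*-\bar\tau]$ is bounded, and $N(\tau_n)\to\infty$. Hence
\[
 (1+o(1))X_n(r)=o(1)+\int_r^{\bar\tau/\tau_n}\frac{(v-r)^{\alpha-1}}{\Gamma(\alpha)}\,\frac{\ell(\tau_n(v-r))}{\ell(\tau_n)}\,X_n(v)^p\dd v.
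\]
Let $0<\varepsilon<\min\{\alpha,\nu/2\}$, and note that $\nu p=\alpha+\nu$. If $\bar\tau$ is small enough, then Potter's bounds and Lemma \ref{lem: two-sided} show that the integrand is at most
\[
 C(v-r)^{\alpha-1}\max\{(v-r)^\varepsilon,(v-r)^{-\varepsilon}\}\;v^{-\alpha-\nu}\max\{v^\varepsilon,v^{-\varepsilon}\}.
\]
This is integrable on $(r,\infty)$. By dominated convergence $X$ solves \eqref{eq: ancient}, so $X(1)=a_p$ by Proposition \ref{prop: Liouville}. As the sequence $(\tau_n)$ was arbitrary, $\varphi(T_*-\tau)/N(\tau)\to a_p$. By \eqref{eq: k hat}, this is the assertion.
\end{proof}

\section{Bounds on the Volterra Riccati equation}

From now on we assume (P). We use the standard local theory of Volterra equations \cite[Chapters 12 and 13]{GLS90}. The continuous solution of \eqref{eq: Riccati} is unique, and it is unbounded on $[0,T_*(z))$ if $T_*(z)<\infty$. For each $t>0$, the set $\{z:T_*(z)>t\}$ is open, and on this set $z\mapsto\psi(z,\cdot)\in C([0,t];\C)$ is holomorphic. The last two facts follow from the implicit function theorem, since the linearised Volterra equation is uniquely solvable. In particular, $T_*$ is lower semicontinuous.

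\subsection{Real arguments}

The explosion criterion in the next lemma is due to \cite{GGP19}, and the monotonicity in time is a known property of autonomous fractional equations \cite{FLLX18}. We include the short proofs.

\begin{Lemma}\label{lem: real}
Let $u\in\R$.
\begin{enumerate}
 \item[(a)] We have $u\in\U$ if and only if $R(u,w)>0$ for all $w\ge0$. In this case, $\psi(u,\cdot)$ is nonnegative and nondecreasing.
 \item[(b)] The set $\U$ does not meet $[0,1]$, and contains all $u$ of sufficiently large modulus. For each $u\in\U$ there is $c_u>0$ such that
 \begin{equation}\label{eq: transversal}
  T_*(u+h\operatorname{sgn}u)\le(1+c_uh)^{-1/\alpha}\,T_*(u),\qquad h>0.
 \end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the following scaling property. If $\chi=K*F(\chi)$ and $\mu>0$, then $\chi_\mu(t)=\chi(\mu t)$ solves $\chi_\mu=K*(\mu^\alpha F(\chi_\mu))$.

(a) Suppose that $R(u,w)\le0$ for some $w\ge0$. Since $w=K*(wL)$ and $wL\ge R(u,w)$, Lemma \ref{lem: comparison}(c) gives $\psi(u,\cdot)\le w$. Moreover $\psi(u,t)\ge-Ct^\alpha$, as $R(u,\cdot)$ is bounded below. Hence $T_*(u)=\infty$.

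Otherwise, $R(u,w)\ge c(1+w^2)$ for $w\ge0$. Comparison with the zero function gives $\psi(u,\cdot)\ge0$. For $\mu>1$, scaling and comparison then give $\psi(u,\mu t)\ge\psi(u,t)$, so $\psi(u,\cdot)$ is nondecreasing. By \eqref{eq: Riccati},
\[
 \psi(u,t)\ge ct^\alpha\qquad\text{and}\qquad\psi(u,t+h)\ge ch^\alpha\psi(u,t)^2.
\]
A global solution would thus reach every level $2^n$, and pass from $2^n$ to $2^{n+1}$ within time $C2^{-n/\alpha}$. These times are summable, so $T_*(u)<\infty$.

(b) For $u\in[0,1]$ we have $R(u,0)\le0$, so $u\notin\U$. For $u\ne0$, let $\epsilon=\operatorname{sgn}u$. The function $\chi_u=\psi(u,\cdot)/|u|$ solves $\chi_u=K*F_u(\chi_u)$, where
\[
 F_u(w)=\frac{R(u,|u|w)}{|u|}=|u|\,\Pi(w)-\frac\epsilon2-\lambda w,\qquad\Pi(w)=\frac{1+2\epsilon\rho\sigma w+\sigma^2w^2}2.
\]
Since $|\rho|<1$, we have $\Pi(w)\ge c(1+w^2)$ on $\R$. Thus $F_u>0$ for large $|u|$, and such $u$ belong to $\U$. Given $u\in\U$, choose $c_u>0$ with $\Pi\ge c_uF_u$ on $\R$. Then
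\[
 F_{u+\epsilon h}=F_u+h\Pi\ge(1+c_uh)F_u.
\]
By scaling and comparison, $\chi_{u+\epsilon h}(t)\ge\chi_u((1+c_uh)^{1/\alpha}t)$ as long as both sides are defined. This implies \eqref{eq: transversal}.
\end{proof}

In the rest of the paper, $k$ denotes the kernel \eqref{eq: k} with $p=2$ and $\nu=\alpha$. By \eqref{eq: k hat},
\begin{equation}\label{eq: two values}
 a\,\widehat k(0)=1\qquad\text{and}\qquad 2a\,\widehat k(1)=1.
\end{equation}
Fix $\gamma\in(0,\alpha)$. For $\eta\in C(\R_+)$ and $n\in[0,\infty]$, define
\begin{equation}\label{eq: norms}
 \mathcal L\eta=\eta-2a\,k*\eta,\qquad\|\eta\|_{(n)}=\sup_{s\ge0}\e^{\gamma\min\{s,n\}}|\eta(s)|.
\end{equation}
Let $\mathcal C_\gamma$ be the Banach space of those $\eta$ for which $\|\eta\|_{(\infty)}<\infty$. Note that
\begin{equation}\label{eq: weighted Young}
 \|q*\eta\|_{(n)}\le\|\eta\|_{(n)}\int_0^\infty\e^{\gamma s}|q(s)|\dd s,
\end{equation}
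and that the integral is finite for $q=k$.

The second identity in \eqref{eq: two values} gives $\mathcal L$ the growing mode $\e^s$, which corresponds to a shift of the explosion time. Lemma \ref{lem: linear} shows that there is no other. As is customary in the stability theory of blow-up (see, e.g., \cite{MZ97}), we remove this mode by treating the explosion time as an unknown.

\begin{proof}[Proof of Theorem \ref{thm: profile}]
\textit{Step 1. Similarity variables.} For $u\in\R$ and $\Theta>0$, set
\begin{equation}\label{eq: similarity}
 a+\eta(s)=\frac{\sigma^2}2(\Theta\e^{-s})^\alpha\,\psi\big(u,\Theta(1-\e^{-s})\big)
\end{equation}
for all $s\geq0$ with $\Theta(1-\e^{-s})<T_*(u)$. If $t=\Theta(1-\e^{-s})$ and $t'=\Theta(1-\e^{-r})$, then
\[
 (\Theta\e^{-s})^\alpha K(t-t')\dd t'=k(s-r)(\Theta\e^{-r})^{2\alpha}\dd r.
\]
Hence \eqref{eq: Riccati} is equivalent to $a+\eta=k*\big((a+\eta)^2+\mathcal R(\eta,\Theta,u)\big)$, where
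\[
 \mathcal R(\eta,\Theta,u)(s)=(\rho\sigma u-\lambda)\Theta^\alpha\e^{-\alpha s}(a+\eta(s))+\frac{\sigma^2u(u-1)}4\Theta^{2\alpha}\e^{-2\alpha s}.
\]
Since $a=a^2\widehat k(0)$, this can be written as
\begin{equation}\label{eq: Phi}
 \Phi(\eta,\Theta,u):=\mathcal L\eta+a^2\int_\cdot^\infty k(r)\dd r-k*\big(\eta^2+\mathcal R(\eta,\Theta,u)\big)=0.
\end{equation}
We have $\int_s^\infty k(r)\dd r=O(\e^{-\alpha s})$. Together with \eqref{eq: weighted Young}, this shows that $\Phi$ is a real-analytic map from $\mathcal C_\gamma\times(0,\infty)\times\R$ to $\mathcal C_\gamma$. Any zero of $\Phi$ in this space defines, through \eqref{eq: similarity}, a solution of \eqref{eq: Riccati} on $[0,\Theta)$ that explodes at $\Theta$. It therefore satisfies $\Theta=T_*(u)$.

\textit{Step 2. Exponential convergence.} Fix $u_0\in\U$, put $\Theta_0=T_*(u_0)$, and define $\eta_0$ by \eqref{eq: similarity}. By Lemma \ref{lem: real}(a), Theorem \ref{thm: rate} applies to $\psi(u_0,\cdot)$ with $p=2$ and $\ell\equiv\sigma^2/2$. It gives $\eta_0(s)\to0$ as $s\to\infty$. In particular, $\eta_0$ is bounded and $\mathcal R(\eta_0,\Theta_0,u_0)\in\mathcal C_\gamma$. From \eqref{eq: Phi}, \eqref{eq: weighted Young} and Lemma \ref{lem: linear} we obtain
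\[
 \|\eta_0\|_{(n)}\le C_0\big(1+\|\eta_0^2\|_{(n)}\big),\qquad n<\infty,
\]
with $C_0$ independent of $n$. Choose $s_0$ such that $|\eta_0|\le1/(2C_0)$ on $[s_0,\infty)$. Then
\[
 \|\eta_0^2\|_{(n)}\le\e^{\gamma s_0}\sup_{s\ge0}\eta_0(s)^2+\frac{\|\eta_0\|_{(n)}}{2C_0}.
\]
As $\|\eta_0\|_{(n)}$ is finite, it is bounded uniformly in $n$. Thus $\eta_0\in\mathcal C_\gamma$.

\textit{Step 3. The derivative of $\Phi$.} At the point $(\eta_0,\Theta_0,u_0)$,
\[
 D_\eta\Phi\,\zeta=\mathcal L\zeta-k*(d\,\zeta),\qquad d(s)=2\eta_0(s)+(\rho\sigma u_0-\lambda)\Theta_0^\alpha\e^{-\alpha s}.
\]
The operator $\zeta\mapsto k*(d\,\zeta)$ is compact on $\mathcal C_\gamma$. To see this, let $k_\gamma(s)=\e^{\gamma s}k(s)$, which is integrable. For $\|\zeta\|_{(\infty)}\le1$, the functions $\e^{\gamma s}(k*(d\,\zeta))(s)$ are equicontinuous, by the continuity of translations of $k_\gamma$ in $L^1$. They are dominated by $k_\gamma*|d|$, which vanishes at infinity. Compactness follows from the Arzel\`a--Ascoli theorem. By Lemma \ref{lem: linear}, $D_\eta\Phi$ is therefore Fredholm of index $-1$, and
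\[
 D_{(\eta,\Theta)}\Phi:\mathcal C_\gamma\times\R\longrightarrow\mathcal C_\gamma
\]
is Fredholm of index $0$.

We show that this operator is injective. Let $D_\eta\Phi\,\zeta+\vartheta\,\partial_\Theta\Phi=0$. If $\vartheta=0$, then $\zeta=0$ by uniqueness for linear Volterra equations. Otherwise, we may assume $\vartheta=1$. On any compact interval $[0,s_1]$, formula \eqref{eq: similarity} with $u=u_0$ defines the solution of \eqref{eq: Phi} for all $\Theta$ near $\Theta_0$. By the implicit function theorem in $C([0,s_1])$, this solution is differentiable in $\Theta$. Its derivative at $\Theta_0$ solves the same linear Volterra equation as $\zeta$, and so equals $\zeta$. It follows that $\psi(u_0,\cdot)$ is continuously differentiable on $(0,\Theta_0)$, and that
\[
 \zeta(s)=\frac\alpha{\Theta_0}(a+\eta_0(s))+\frac{\sigma^2}2(\Theta_0\e^{-s})^\alpha(1-\e^{-s})\,\partial_t\psi\big(u_0,\Theta_0(1-\e^{-s})\big),\qquad s>0.
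\]
Since $\zeta$ and $\eta_0$ are bounded, $|\partial_t\psi(u_0,t)|\le C(\Theta_0-t)^{-\alpha}$ near $\Theta_0$. This bound is integrable, which contradicts the explosion of $\psi(u_0,\cdot)$. Hence $D_{(\eta,\Theta)}\Phi$ is an isomorphism.

\textit{Step 4. Conclusion.} The analytic implicit function theorem \cite[Section 15]{De85} yields a real-analytic map $u\mapsto(\eta_u,\Theta_u)\in\mathcal C_\gamma\times(0,\infty)$, defined near $u_0$, with $\Phi(\eta_u,\Theta_u,u)=0$. By Step 1, $\Theta_u=T_*(u)$. Thus $\U$ is open and $T_*$ is analytic on $\U$. The bound $|\eta_u(s)|\le C\e^{-\gamma s}$ holds uniformly near $u_0$, and $\e^{-s}=(T_*(u)-t)/T_*(u)$ in \eqref{eq: similarity}. Assertion (b) follows by compactness.

Letting $h\searrow0$ in \eqref{eq: transversal} gives $uT_*'(u)<0$. The map $T_*:\R\to(0,\infty]$ is continuous, because it is lower semicontinuous, continuous on the open set $\U$, and infinite elsewhere. By Lemma \ref{lem: real}(b), it is infinite on $[0,1]$ and tends to zero at $\pm\infty$. On each half-line, it is strictly decreasing in $|u|$ once it is finite. This proves the rest of (a).
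\end{proof}

\subsection{Complex arguments}

The real part of $\psi(u+iy,\cdot)$ is a subsolution of the real equation. Indeed, put $P=\Re\psi(u+iy,\cdot)$ and $Q=\rho y+\sigma\Im\psi(u+iy,\cdot)$. The real and imaginary parts of \eqref{eq: Riccati} read
\begin{align}
 P&=K*\Big(R(u,P)-\tfrac12(1-\rho^2)y^2-\tfrac12Q^2\Big),\label{eq: P}\\
 Q&=K*\Big(\rho yL+\sigma y(u-\tfrac12)-\rho y(\rho\sigma u-\lambda)+(\rho\sigma u-\lambda+\sigma^2P)Q\Big).\label{eq: Q}
\end{align}
We first extend \eqref{eq: affine} to a strip; results of this kind also appear in \cite{GGP19}.

\begin{Lemma}\label{lem: strip}
For $u,y\in\R$ we have $T_*(u+iy)\ge T_*(u)$, and
\begin{equation}\label{eq: real part}
 \Re\psi(u+iy,t)\le\psi(u,t),\qquad0\le t<T_*(u).
\end{equation}
The function $m$ is holomorphic in the strip $u_-<\Re z<u_+$, and \eqref{eq: affine} holds there.
\end{Lemma}

\begin{proof}
By \eqref{eq: P} and Lemma \ref{lem: comparison}(c), inequality \eqref{eq: real part} holds as long as both solutions exist. Suppose that $t_1=T_*(u+iy)<T_*(u)$. Then $P$ is bounded above on $[0,t_1)$. Lemma \ref{lem: comparison}(b), applied to \eqref{eq: Q} on compact subintervals, shows that $Q$ is bounded on $[0,t_1)$; here we use $K*L=1$. Since $R(u,\cdot)$ is bounded below, \eqref{eq: P} now shows that $P$ is bounded below. This contradicts the definition of $t_1$.

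By Theorem \ref{thm: profile}(a), $m$ is thus holomorphic in the strip, and $\e^m$ extends the characteristic function of $\log S_T$. If a characteristic function extends holomorphically to such a strip, then the corresponding exponential moments are finite and are given by the extension \cite[Theorem 7.1.1]{Lu70}.
\end{proof}

The next proposition provides the bounds needed for Fourier inversion. Near the real axis we use the blow-up profile, and away from it we compare with two supersolutions.

\begin{Proposition}[Decay along vertical lines]\label{prop: vertical}
There are $c,y_1,\delta_0>0$ with the following properties.
\begin{enumerate}
 \item[(a)] $\Re m(u+iy)\le-c|y|$ for all $u\in(u_-,u_+)$ and $|y|\ge y_1$.
 \item[(b)] If $u=u_\pm\mp\delta$ with $0<\delta<\delta_0$, then
 \[
  m(u)-\Re m(u+iy)\ge\begin{cases}c\,y^2\delta^{-1-2\alpha},&|y|\le\delta,\\ c\,\delta^{\frac12-\alpha},&|y|\ge\delta.\end{cases}
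 \]
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) We have $R(u,w)\le C+\sigma^2w^2$ for all $u\in[u_-,u_+]$ and $w\in\R$. Let
\[
 \chi(t)=-c_0|y|\,\frac{t^\alpha}{\Gamma(1+\alpha)}=\big(K*(-c_0|y|)\big)(t),
\]
where $c_0>0$ is so small that $\sigma^2\chi^2\le(1-\rho^2)y^2/4$ on $[0,T]$. For large $|y|$, it follows that
\[
 -c_0|y|\ge R(u,\chi)-\tfrac12(1-\rho^2)y^2\qquad\text{on }[0,T].
\]
By \eqref{eq: P} and Lemma \ref{lem: comparison}(c), $P\le\chi$. Integrating against $g$ proves (a).

(b) \textit{Step 1. Small $y$.} Write $\kappa=\kappa_\pm$, and let $\Omega$ be the rectangle $-1/(2\kappa)<\Re\zeta<2$, $|\Im\zeta|<2$. For $\zeta\in\Omega$ and $r\in[1,2]$, define
\[
 \Psi_\varepsilon(\zeta,r)=\varepsilon^\alpha\psi(u_\pm\mp\varepsilon\zeta,\,T-\varepsilon r),\qquad\Psi_0(\zeta,r)=A(r+\kappa\zeta)^{-\alpha}.
\]
For real $\zeta\in\Omega$ we have $r+\kappa\zeta\ge\frac12$, and Theorem \ref{thm: profile}(a) gives
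\[
 T_*(u_\pm\mp\varepsilon\zeta)-(T-\varepsilon r)=\varepsilon(r+\kappa\zeta)+O(\varepsilon^2).
\]
By Theorem \ref{thm: profile}(b), $\Psi_\varepsilon\to\Psi_0$ as $\varepsilon\searrow0$, uniformly in real $\zeta\in\Omega$ and in $r$. By Lemma \ref{lem: strip}, for small $\varepsilon$ the functions $\Psi_\varepsilon(\cdot,r)$ are holomorphic on $\Omega$, and their real parts are uniformly bounded above. By the Borel--Carath\'eodory inequality, they are locally uniformly bounded. We apply Vitali's theorem along arbitrary sequences $\varepsilon_n\to0$ and $r_n\to r$. It shows that $\Psi_\varepsilon\to\Psi_0$, with all $\zeta$-derivatives, locally uniformly on $\Omega$ and uniformly in $r$.

Let $\xi\in[0,1]$ and $w\in[-1,1]$. As $\partial_\zeta\Psi_\varepsilon(\xi,r)$ is real, Taylor's formula gives
\[
 \Psi_\varepsilon(\xi,r)-\Re\Psi_\varepsilon(\xi+iw,r)=w^2\int_0^1(1-v)\Re\partial_\zeta^2\Psi_\varepsilon(\xi+ivw,r)\dd v.
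\]
For $\varepsilon=0$, the integral is continuous in $(\xi,w,r)$ and strictly positive. For $w\neq0$ this follows from $|\Psi_0(\xi+iw,r)|<\Psi_0(\xi,r)$, and for $w=0$ from $\partial_\zeta^2\Psi_0(\xi,r)>0$. By compactness and uniform convergence, the integral is at least $c>0$ for all small $\varepsilon$.

Now choose $\varepsilon=\delta+|y|$, $\xi=\delta/\varepsilon$ and $w=\mp y/\varepsilon$. We obtain
\[
 \psi(u,T-r)-\Re\psi(u+iy,T-r)\ge c\,y^2\varepsilon^{-2-\alpha},\qquad r\in[\varepsilon,2\varepsilon].
\]
For all other $r\in[0,T]$, the left-hand side is nonnegative by \eqref{eq: real part}. Since $g\ge c\varepsilon^{-\alpha}$ on $[\varepsilon,2\varepsilon]$, we conclude that
\begin{equation}\label{eq: small y}
 m(u)-\Re m(u+iy)\ge c\,y^2(\delta+|y|)^{-1-2\alpha}
\end{equation}
whenever $\delta+|y|$ is small enough. This proves (b) for $|y|\le\delta$.

\textit{Step 2. The remaining $y$.} Let $u'=u_\pm\mp2\delta$, which lies in $\U\cap(u_-,u_+)$ for small $\delta$. The function $\chi=\psi(u',\cdot)/(1+\delta)$ solves $\chi=K*F(\chi)$ with $F(w)=R(u',(1+\delta)w)/(1+\delta)$. For all $w\in\R$,
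\[
 F(w)-R(u,w)\ge-C\delta-\delta\sigma|w|+\tfrac12\delta\sigma^2w^2\ge-(C+\tfrac12)\delta.
\]
Hence there is $C_1>0$ such that $F\ge R(u,\cdot)-\frac12(1-\rho^2)y^2$ whenever $|y|\ge C_1\sqrt\delta$. For such $y$, \eqref{eq: P} and Lemma \ref{lem: comparison}(c) give $P\le\chi\le\psi(u',\cdot)$ on $[0,T]$. By \eqref{eq: real part} and the convergence of $\Psi_\delta$ at real points,
\begin{align*}
 m(u)-\Re m(u+iy)&\ge\int_\delta^{2\delta}\big(\psi(u,T-r)-\psi(u',T-r)\big)g(r)\dd r\\
 &\ge c\,\delta^{1-2\alpha}\int_1^2\big((r+\kappa)^{-\alpha}-(r+2\kappa)^{-\alpha}\big)\dd r
\end{align*}
for small $\delta$. (The convergence at the endpoint $\zeta=2$ follows from Theorem \ref{thm: profile} in the same way.) This is at least $c\delta^{1/2-\alpha}$. Finally, for $\delta\le|y|\le C_1\sqrt\delta$, the right-hand side of \eqref{eq: small y} is at least $c|y|^{1-2\alpha}\ge c\delta^{1/2-\alpha}$.
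\end{proof}

\section{Tail behaviour}

\subsection{Moment explosion}

\begin{proof}[Proof of Theorem \ref{thm: moments}]
Let $u=u_\pm\mp\delta$ and $d=T_*(u)-T$. Then $\log\E[S_T^u]=m(u)$ by Lemma \ref{lem: strip}, and $d=\kappa_\pm\delta+O(\delta^2)$ by Theorem \ref{thm: profile}(a). Fix $\gamma\in(2\alpha-1,\alpha)$. By Theorem \ref{thm: profile}(b),
\[
 \psi(u,T-r)=A(d+r)^{-\alpha}+e_\delta(r),\qquad|e_\delta(r)|\le Cr^{\gamma-\alpha}.
\]
For each $r\in(0,T]$, we have $e_\delta(r)\to e_0(r):=\psi(u_\pm,T-r)-Ar^{-\alpha}$. Since $r^{\gamma-\alpha}g(r)$ and $r^{-\alpha}$ are integrable on $(0,T)$, dominated convergence gives
\[
 m(u)=\frac{Av_0}{\Gamma(1-\alpha)}\int_0^T(d+r)^{-\alpha}r^{-\alpha}\dd r+\int_0^T\big(e_0(r)g(r)+A\lambda\theta r^{-\alpha}\big)\dd r+o(1).
\]
The second integral is the one in the definition of $D_\pm$. For the first, we integrate over $(0,\infty)$ and subtract the part over $(T,\infty)$, which yields
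\[
 \int_0^T(d+r)^{-\alpha}r^{-\alpha}\dd r=\frac{\Gamma(1-\alpha)\Gamma(2\alpha-1)}{\Gamma(\alpha)}\,d^{1-2\alpha}-\frac{T^{1-2\alpha}}{2\alpha-1}+o(1).
\]
It remains to note that $\Gamma(2\alpha-1)/\Gamma(\alpha)=a/(2\alpha-1)$, and that $d^{1-2\alpha}=(\kappa_\pm\delta)^{1-2\alpha}+O(\delta^{2-2\alpha})$.
\end{proof}

\subsection{The density}

As in \cite{FGGS11}, we invert the transform along the vertical line through an approximate saddle point.

\begin{proof}[Proof of Theorem \ref{thm: density}]
By Proposition \ref{prop: vertical}(a) with $u=0$, the characteristic function of $\log S_T$ decays exponentially, so a smooth density $f_T$ exists. For every $u\in(u_-,u_+)$, the same bound allows Fourier inversion of $\e^{ux}f_T(x)$:
\begin{equation}\label{eq: inversion}
 f_T(x)=\frac1{2\pi}\int_\R\e^{m(u+iy)-(u+iy)x}\dd y.
\end{equation}
We treat the right tail. The left tail follows by the same argument with $m(-z)$ in place of $m(z)$, since Theorem \ref{thm: moments} and Proposition \ref{prop: vertical} cover both signs.

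Let $\phi(\delta)=M_+\delta^{1-2\alpha}/(2\alpha-1)$. For large $x$, put
\[
 \delta=(M_+/x)^{\frac1{2\alpha}},\qquad u=u_+-\delta,\qquad\omega^2=2\alpha M_+\delta^{-1-2\alpha}.
\]
Then $\phi'(\delta)=-x$ and $\phi''(\delta)=\omega^2$. Moreover, $\omega\delta\to\infty$ because $\alpha>\frac12$. Define
\[
 H_x(\zeta)=\exp\big(m(u+\zeta/\omega)-m(u)-\zeta x/\omega\big),\qquad|\Re\zeta|<\omega\delta.
\]
With $y=w/\omega$, formula \eqref{eq: inversion} becomes
\begin{equation}\label{eq: rescaled inversion}
 f_T(x)=\frac{\e^{m(u)-ux}}{2\pi\omega}\int_\R H_x(iw)\dd w.
\end{equation}

For fixed real $\zeta$, Theorem \ref{thm: moments} and Taylor's formula give
\[
 \log H_x(\zeta)=\phi(\delta-\zeta/\omega)-\phi(\delta)-\frac{\zeta x}\omega+o(1)=\frac{\zeta^2}2+O\Big(\frac1{\omega\delta}\Big)+o(1).
\]
The function $H_x$ is a moment generating function. It is therefore convex on the real axis and satisfies $|H_x(\zeta)|\le H_x(\Re\zeta)$. Hence it is locally bounded, uniformly as $x\to\infty$. By Vitali's theorem, $H_x(iw)\to\e^{-w^2/2}$ for each $w\in\R$.

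For $|w|\le\omega\delta$, Proposition \ref{prop: vertical}(b) gives $|H_x(iw)|\le\e^{-cw^2}$. For the remaining $w$, both parts of the proposition give
\[
 \int_{|w|>\omega\delta}|H_x(iw)|\dd w\le\omega\Big(2y_1\exp\big(-c\delta^{\frac12-\alpha}\big)+C\e^{-m(u)}\Big)\longrightarrow0,
\]
since $\omega$ is a constant multiple of a power of $\delta$, and $m(u)\ge c\delta^{1-2\alpha}$. Thus the integral in \eqref{eq: rescaled inversion} tends to $\sqrt{2\pi}$. Finally,
\[
 m(u)-ux=-u_+x+\delta x+\phi(\delta)+D_++o(1)=-u_+x+G_+x^{1-\frac1{2\alpha}}+D_++o(1),
\]
and $2\pi\omega^2=4\pi\alpha M_+^{-1/(2\alpha)}x^{1+1/(2\alpha)}$. Inserting these into \eqref{eq: rescaled inversion} completes the proof.
\end{proof}

\subsection{Implied volatility}

General methods for passing from option prices to implied volatility are developed in \cite{Gu10,GL14}. In our case, a direct argument is short.

\begin{proof}[Proof of Corollary \ref{cor: smile}]
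For $x>0$, define
\begin{align*}
 \pi_+(x)&=\E[(S_T-\e^x)^+]=\e^x\int_0^\infty(\e^v-1)f_T(x+v)\dd v,\\
 \pi_-(x)&=\e^x\,\E[(\e^{-x}-S_T)^+]=\int_0^\infty(1-\e^{-v})f_T(-x-v)\dd v.
\end{align*}
Fix a sign, and write $q,B,G,E$ for $q_\pm,B_\pm,G_\pm,E_\pm$. By Theorem \ref{thm: density}, the ratio $f_T(\pm(x+v))/f_T(\pm x)$ tends to $\e^{-|u_\pm|v}$. For large $x$, it is at most $2\e^{-(|u_\pm|-q/2)v}$ for all $v\ge0$. Dominated convergence gives
\begin{equation}\label{eq: prices}
 \pi_\pm(x)\sim\frac B{q(q+1)}\,x^{-\frac12-\frac1{4\alpha}}\exp\big(-qx+Gx^{1-\frac1{2\alpha}}\big).
\end{equation}
By the put--call symmetry of the Black--Scholes model, $\pi_\pm(x)$ is the Black--Scholes price of a call with strike $\e^x$ and total variance $T\sigma_{\mathrm{imp}}(\pm x)^2$.

Let $\mathcal N$ be the standard normal distribution function. For $\Lambda>0$, the Black--Scholes price of this call at total variance $x\beta(\Lambda/x)$ equals
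\[
 \Pi_x(\Lambda)=\mathcal N\big(-\sqrt{2\Lambda}\big)-\e^x\mathcal N\big(-\sqrt{2\Lambda+2x}\big).
\]
If $\Lambda/x\to q$, then the Gaussian tail asymptotics give
\[
 \Pi_x(\Lambda)\sim\frac{\e^{-\Lambda}}{2\sqrt{\pi x}}\left(\frac1{\sqrt q}-\frac1{\sqrt{q+1}}\right)=\e^{-\Lambda}\sqrt{\frac{\beta(q)}{8\pi x\,q(q+1)}}.
\]
Put $\Lambda_x=qx-Gx^{1-1/(2\alpha)}+\frac1{4\alpha}\log x-E$. By \eqref{eq: prices}, $\Pi_x(\Lambda_x+h)/\pi_\pm(x)\to\e^{-h}$ for each $h\in\R$. The Black--Scholes price is strictly increasing in the variance, and $\beta$ is continuous and strictly decreasing. Hence
\[
 T\sigma_{\mathrm{imp}}(\pm x)^2=x\,\beta\Big(\frac{\Lambda_x+o(1)}x\Big)=\beta(q)x+\beta'(q)(\Lambda_x-qx)+O\big(x^{1-\frac1\alpha}\big)+o(1).
\]
Since $\alpha<1$ and $\beta'(q)=-\beta(q)/\sqrt{q(q+1)}$, the assertion follows.
\end{proof}

\appendix

\section{Comparison principles}

The following facts are known; see \cite[Appendix C]{ALP19}, and \cite[Appendix B]{FGW26} for versions in differential form. We recall the proof.

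\begin{Lemma}\label{lem: comparison}
Let $t_1>0$, let $h,h_1,h_2\in L^1([0,t_1];\R)$, and let $d:[0,t_1]\to\R$ be bounded and measurable. Let $\chi\in L^1([0,t_1])$ solve $\chi=K*(h+d\chi)$.
\begin{enumerate}
 \item[(a)] If $h\ge0$, then $\chi\ge0$ almost everywhere.
 \item[(b)] If $d\le\bar d$ for a constant $\bar d\ge0$, then $|\chi|\le\bar\chi$ almost everywhere, where $\bar\chi=K*(|h|+\bar d\bar\chi)$. If $K*|h|$ is bounded, then so is $\bar\chi$.
 \item[(c)] Let $F:\R\to\R$ be locally Lipschitz, and let $\chi_1,\chi_2\in C([0,t_1])$ solve $\chi_i=K*(F(\chi_i)+h_i)$. If $h_1\le h_2$, then $\chi_1\le\chi_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Choose $\mu>0$ with $d+\mu\ge0$. Since $K$ is completely monotone, the solution of $K_\mu=K-\mu K*K_\mu$ is nonnegative \cite[Chapter 5, Theorem 3.1]{GLS90}. The equation for $\chi$ is equivalent to $\chi=K_\mu*(h+(d+\mu)\chi)$. Its Neumann series converges in $L^1$ and has nonnegative terms.

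(b) By (a), $\bar\chi\ge0$. The functions $\bar\chi\pm\chi$ solve the equation for $\chi$ with $h$ replaced by $|h|\pm h+(\bar d-d)\bar\chi\ge0$, so they are nonnegative. The last claim follows from the Neumann series for $\bar\chi$.

(c) Apply (a) to $\chi_2-\chi_1$. Here $h=h_2-h_1$, and $d$ is the difference quotient of $F$ between $\chi_1$ and $\chi_2$, set to zero where they agree.
\end{proof}

\section{The linearised equation in similarity variables}

Recall the operator $\mathcal L$ and the norms from \eqref{eq: norms}. We use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS90}: if $q\in L^1(\R_+)$ and $\widehat q(z)\ne1$ for all $\Re z\ge0$, then the solution of $\widetilde q=q+q*\widetilde q$ belongs to $L^1(\R_+)$.

\begin{Lemma}\label{lem: linear}
Let $h\in C(\R_+)$ be bounded. The unique continuous solution of $\mathcal L\eta=h$ is bounded if and only if $\widehat h(1)=0$. In this case,
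\[
 \|\eta\|_{(n)}\le C\|h\|_{(n)},\qquad n\in[0,\infty],
\]
where $C$ depends only on $\alpha$ and $\gamma$. In particular, $\mathcal L$ is a Fredholm operator of index $-1$ on $\mathcal C_\gamma$.
\end{Lemma}

\begin{proof}
With $\nu_j=\alpha+j$, let $k_1(s)=2a\sum_jb_j(\nu_j+1)^{-1}\e^{-\nu_js}$. By \eqref{eq: k hat} and \eqref{eq: two values},
\[
 1-2a\widehat k(z)=2a\big(\widehat k(1)-\widehat k(z)\big)=(z-1)\widehat k_1(z),\qquad\widehat k_1(z)=\sum_j\frac{2ab_j}{(\nu_j+1)(\nu_j+z)}.
\]
For $\Re z>-\alpha$, every term of the last series has positive real part. Set $q=2ak-2k_1$. Then $\e^{\gamma s}q(s)$ is integrable, and
\[
 1-\widehat q(z)=(z+1)\widehat k_1(z)\ne0,\qquad\Re z\ge-\gamma.
\]
We apply the Paley--Wiener theorem to $\e^{\gamma s}q(s)$. It shows that $\eta\mapsto\eta-q*\eta$ has the inverse $\eta\mapsto\eta+\widetilde q*\eta$, where $\e^{\gamma s}\widetilde q(s)$ is integrable. By \eqref{eq: weighted Young}, both maps are bounded in $\|\cdot\|_{(n)}$, uniformly in $n$.

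Since $1-\widehat q(z)=\big(1+\frac2{z-1}\big)\big(1-2a\widehat k(z)\big)$, the equation $\mathcal L\eta=h$ is equivalent to
\[
 (\eta-q*\eta)(s)=h(s)+2\e^s\int_0^s\e^{-r}h(r)\dd r=h(s)-2\int_s^\infty\e^{s-r}h(r)\dd r+2\e^s\,\widehat h(1).
\]
The right-hand side is bounded if and only if $\widehat h(1)=0$. In that case its norm is at most $3\|h\|_{(n)}$, because the weight in \eqref{eq: norms} is nondecreasing. This proves the first two claims. Taking $n=\infty$, we see that $\mathcal L$ is injective on $\mathcal C_\gamma$ and that its range is the closed hyperplane $\{h\in\mathcal C_\gamma:\widehat h(1)=0\}$.
\end{proof}

\end{document}
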